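\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
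\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title[From extremal metrics to scalar-flat K\"ahler cones]
{A direct passage from extremal metrics to scalar-flat K\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apostolov, Lahdili and Pan showed that if a polarized manifold or orbifold
$(X,L)$ with smooth cone carries an extremal K\"ahler metric, then the cone over
$(X\times\PP^k, L\boxtimes\cO(1))$ carries a scalar-flat K\"ahler cone metric
for every large $k$. We prove this with one application of the implicit function
theorem, in which the metric and the Reeb field are found together. No
Einstein--Hilbert functional, Futaki invariant or weighted cscK theory is used.
The same argument lets one replace $\PP^k$ by any polarized cscK manifold whose
scalar curvature is large compared with its dimension, however small that
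dimension is.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,L)$ be a compact connected polarized orbifold of complex dimension $n$.
We assume throughout that the complement $Y=(L^{-1})^\times$ of the zero section
of $L^{-1}$ is smooth. These are the pairs obtained from affine cones, smooth
away from the apex, by dividing by the $\C^*$-action of a quasi-regular
Sasaki--Reeb field. A K\"ahler metric of constant positive scalar curvature in
$2\pi c_1(L)$ gives a scalar-flat K\"ahler cone metric on $Y$ \cite{BG}. The cone
may also have scalar-flat metrics with other Reeb fields, and this suggests a
weaker hypothesis on $X$.

\begin{prob}[cf.\ \cite{BHLT0,ALP}]
Is an extremal K\"ahler metric in $2\pi c_1(L)$ enough to produce a scalar-flat
K\"ahler cone metric on $Y$, for some Reeb field?
\end{prob}

Counterexamples are given in \cite{BHLT1}. Apostolov, Lahdili and Pan discovered
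that the answer becomes positive once $X$ is multiplied by a large projective
space. The purpose of this note is to give a short proof of their theorem.

\begin{bigthm}[{\cite[Theorem~A]{ALP}}]\label{thm:A}
Assume that $2\pi c_1(L)$ contains an extremal K\"ahler metric. There is
$k_0=k_0(X,L)$ such that, for all $k\geq k_0$, the cone $\cY=(\cL^{-1})^\times$
over $(X\times\PP^k,\ \cL=L\boxtimes\cO_{\PP^k}(1))$ has a scalar-flat K\"ahler
cone metric. Given a maximal compact torus $\hat\T\subset\Aut(X,L)$, this metric
can be chosen $\hat\T\times\mathrm{U}(k+1)$-invariant, with Reeb field in the Lie
algebra of $\hat\T$.
\end{bigthm}

In terms of the join construction \cite{BGO}, the result reads as follows.

\begin{bigthm}[{\cite[Theorem~B]{ALP}}]\label{thm:B}
Let $S$ be a compact quasi-regular Sasaki manifold whose transversal K\"ahler
metric is extremal. For all large $k$, the join $S\star_{1,1}\Sph^{2k+1}$ has a
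Sasaki--Reeb field and a compatible Sasaki structure of constant positive
transversal scalar curvature.
\end{bigthm}

Both statements follow from Theorem~\ref{thm:general}, which contains the general
result \cite[Theorem~4.3]{ALP} and drops its lower bound on the dimension. As in
\cite{ALP}, we obtain no explicit value of $k_0$. The earlier paper \cite{ALL}
proves an analogue for K\"ahler--Ricci solitons and Ricci-flat cones, and
\cite{BT} studies explicit joins in which metrics of constant scalar curvature
appear or disappear.

\smallskip
The only previous proof that we know is the one in \cite{ALP}. It first finds the
Reeb field, by requiring a weighted Futaki invariant to vanish. This takes a
three-parameter family of Einstein--Hilbert functionals, their
$\cC^2$-convergence after rescaling, and two finite-dimensional implicit function
arguments. The metric then comes from a third one, an openness theorem for
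weighted cscK metrics.

\smallskip
Our argument runs as follows. We keep the ansatz of \cite{ALP}: a product metric
$\omega'\oplus\omega_{\rm FS}$, and a Reeb field given by a positive Killing
potential $f$ of $(X,\omega')$. Let $s=2k(k+1)$ be the scalar curvature of
$\omega_{\rm FS}$. We write $f=1-v/s$ and ask that the transversal scalar
curvature be \emph{exactly} $s$. The terms of size $s$ cancel, and what remains
is
\[
 \Scal(\omega')-v=O(1/k).
\]
In the limit this says that $\Scal(\omega')$ is a Killing potential, which is the
definition of an extremal metric. With $\omega'$ and $v$ both treated as
unknowns, the linearized equation is invertible: varying $\omega'$ gives the
image of the Lichnerowicz operator, and varying $v$ gives its cokernel. So there
is no obstruction to remove beforehand.

\smallskip
Using the Killing potential as an unknown goes back to LeBrun and Simanca
\cite{LS}. The closest precedent for our perturbation is Inoue's construction of
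$\mu$-cscK metrics from extremal ones \cite[Theorem~5.5]{Inoue}, which
corresponds to the case $\eps=0$ of Proposition~\ref{prop:perturb}.
Lemma~\ref{lem:cone} is also known. Its change of radial function comes from
\cite{HS,ACL}, and its curvature formula is the transformation law of the Webster
scalar curvature \cite{JL}, in the form given by Apostolov and Calderbank
\cite[Lemma~3]{AC}. To keep the note self-contained we prove it by comparing
volume forms, in the spirit of Li's treatment of the Ricci-flat case \cite{Li}.
Our contribution is the normalization above, which reduces the theorem to a
single perturbation. No result of \cite{ALP} is used.

\section{K\"ahler cones and Killing potentials}

\subsection{Conventions}
We put $d^cu=-du\circ J$ and $\Delta=-\operatorname{div}\nabla$. For a K\"ahler
form $\Omega=g(J\cdot,\cdot)$ in complex dimension $N$, with Ricci form
$\rho_\Omega$, we then have
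\[
 \tr_\Omega\Omega=N,\qquad \tr_\Omega dd^cu=-\Delta u,\qquad
 \Scal(\Omega)=2\tr_\Omega\rho_\Omega .
\]
The Ricci form $\Ric(\nu)$ of a volume form $\nu$ is $-\frac12dd^c$ of the
logarithm of its density in holomorphic coordinates. A \emph{Killing potential}
is a real function $f$ whose Hamiltonian field $K=J\nabla f$, characterized by
$\iota_K\Omega=-df$, is Killing, or equivalently holomorphic. Constants are
included. The metric is \emph{extremal} if $\Scal(\Omega)$ is a Killing
potential. Pull-backs are omitted from the notation.

A \emph{K\"ahler cone metric} on a complex manifold $\cY$, with Reeb field a real
holomorphic vector field $\xi$, is a K\"ahler form $\frac14dd^cr^2$, where
$r:\cY\to(0,\infty)$ is smooth and proper, $\xi r=0$ and $(-J\xi)r=r$. The link
$\{r=1\}$ is a Sasaki manifold with contact form $\theta=d^c\log r$ and
transversal K\"ahler form $d\theta$. If $r$ and $\tilde r$ have the same Reeb
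field, then $\log(\tilde r/r)$ is invariant under $\xi$ and $J\xi$. After both
links are identified with the orbit space of $J\xi$, their Sasaki structures
differ by this transversal K\"ahler potential, and we call them
\emph{compatible}.

\subsection{The cone metric of a positive Killing potential}
Let $(M,\cL)$ be a compact polarized orbifold of complex dimension $N$ such that
$\cY=(\cL^{-1})^\times$ is smooth, and let $\Omega\in2\pi c_1(\cL)$ be K\"ahler.
Choose a hermitian norm $r_0$ on $\cL^{-1}$ with $dd^c\log r_0=\Omega$, and set
\[
 \eta=d^c\log r_0,\qquad \Sigma=\{r_0=1\},\qquad \cD=\ker dr_0\cap\ker\eta .
\]
Let $\chi$ generate the circle action on the fibres. A superscript $h$ denotes
the lift of a vector field on $M$ to $\cD$. To a positive Killing potential $f$
of $\Omega$ we attach a vector field on $\cY$ and a function on $M$:
\begin{align}
 \xi(\Omega,f)&=(J\nabla f)^h+f\chi,\notag\\
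 \tau(\Omega,f)&=f\Scal(\Omega)-2(N+1)\Delta f-(N+1)(N+2)\frac{|df|^2}{f}.
 \label{eq:tau}
\end{align}

\begin{lem}\label{lem:cone}
There is a K\"ahler cone metric $\frac14dd^cr^2$ on $\cY$ with Reeb field
$\xi=\xi(\Omega,f)$, link $\Sigma$, contact form $\eta/f$ and transversal scalar
curvature $\tau=\tau(\Omega,f)$. If $\tau$ is a positive constant and
$c=\tau/(2N(N+1))$, then $\frac14dd^cr^{2c}$ is a scalar-flat K\"ahler cone
metric, with Reeb field $\xi/c$.
\end{lem}

\begin{proof}
\emph{Step 1: the metric.} The field $\xi$ preserves $r_0$, and
$\Lie_\xi\eta=df+\iota_{J\nabla f}\Omega=0$. It covers a holomorphic field, and
the $(1,0)$-forms on $\cY$ are spanned by $d\log r_0+i\eta$ and those from $M$.
Hence $\xi$ is holomorphic and commutes with
\[
 V=-J\xi=(\nabla f)^h+f\,r_0\partial_{r_0}.
\]
As $V\log r_0=f$ lies between two positive constants, $V$ is complete and each of
its orbits crosses $\Sigma$ exactly once, transversally. Define $r$ by
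$r|_\Sigma=1$ and $Vr=r$. Then $\xi r=0$, because $\xi$ is tangent to $\Sigma$
and commutes with $V$. The form $\theta=d^c\log r$ is invariant under $V$ and
$\xi$, with $\theta(V)=0$ and $\theta(\xi)=1$, so $V$ and $\xi$ lie in the kernel
of $d\theta$. At points of $\Sigma$,
\begin{equation}\label{eq:link}
 d\log r=f^{-1}d\log r_0,\qquad \theta=f^{-1}\eta,\qquad
 d\theta|_{\cD}=f^{-1}\Omega|_{\cD}.
\end{equation}
It follows that, for every $c>0$, the form
\begin{equation}\label{eq:cone}
 \tfrac14dd^cr^{2c}=r^{2c}\left(c^2\,d\log r\wedge\theta+\tfrac c2\,d\theta\right)
\end{equation}
is positive along $\Sigma$, and then everywhere by homogeneity.

\smallskip
\emph{Step 2: the transversal curvature.} Consider the volume forms
\[
 \nu=d\log r\wedge\theta\wedge(d\theta)^N,\qquad
 \nu_0=d\log r_0\wedge\eta\wedge\Omega^N .
\]
In holomorphic coordinates $(x+iy,z)$ with $V=\partial_x$ and $\xi=\partial_y$,
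we have $\log r=x+\psi(z)$ and $\nu=dx\wedge dy\wedge(dd^c\psi)^N$. So
$\Ric(\nu)$ is the transversal Ricci form of $d\theta$. In the same way
$\Ric(\nu_0)=\rho_\Omega$.

Write $\nu=e^Hf^{-(N+2)}\nu_0$. By \eqref{eq:link}, $H$ vanishes on $\Sigma$. We
have $\Lie_V\nu=0$. Since $V$ is holomorphic and $V\log r_0=f$, it sends
$d\log r_0$, $\eta$, $\Omega$ to $df$, $d^cf$, $dd^cf$, whence
$\Lie_V\nu_0=-(\Delta f)\nu_0$. Therefore
\[
 VH=q:=\Delta f+(N+2)\frac{|df|^2}{f}.
\]
At points of $\Sigma$ this gives $dH=q\,d\log r$, so $d^cH=q\theta$.
Differentiating along $\Sigma$, we get $dd^cH|_{\cD}=q\,d\theta|_{\cD}$. Thus, on
$\cD|_\Sigma$,
\[
 \Ric(\nu)=\rho_\Omega+\tfrac{N+2}{2}\,dd^c\log f-\tfrac q2\,d\theta .
\]
Twice the trace with respect to $d\theta=\Omega/f$ is
$f\Scal(\Omega)-(N+2)f\Delta\log f-Nq$. This equals \eqref{eq:tau}, because
$f\Delta\log f=\Delta f+|df|^2/f$.

\smallskip
\emph{Step 3: the curvature of the cone.} The volume form of \eqref{eq:cone} is a
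constant multiple of $r^{2c(N+1)}\nu$, so its Ricci form is
$\Ric(\nu)-c(N+1)d\theta$. If $\tau$ is constant, the scalar curvature of
\eqref{eq:cone} is therefore $\frac2c\,r^{-2c}\bigl(\tau-2cN(N+1)\bigr)$, which
vanishes for the stated $c$.
\end{proof}

\section{A perturbation of the extremal equation}

Fix a compact extremal K\"ahler orbifold $(X,\omega)$. Let $G$ be its group of
holomorphic isometries and $\cP$ its finite-dimensional space of Killing
potentials. Write $\omega_\varphi=\omega+dd^c\varphi$. We use the following
classical facts; see \cite{LS,Gau}. The Lichnerowicz operator
$\LL=(\nabla^-d)^*\nabla^-d$ on real functions, where $\nabla^-d$ is the
$J$-anti-invariant part of the Hessian, is self-adjoint and elliptic of order
four. Its kernel is $\cP$, and
\begin{equation}\label{eq:var}
 \frac{d}{dt}\Big|_{t=0}\Scal(\omega_{t\varphi})
 =-2\LL\varphi+\langle d\Scal(\omega),d\varphi\rangle_\omega .
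\end{equation}
Schauder theory and the Fredholm alternative hold on compact orbifolds as they do
on manifolds, by working in uniformizing charts.

For $u\in\cP$ and a $G$-invariant function $\varphi$ with $\omega_\varphi>0$, put
\[
 u_\varphi=u+\langle du,d\varphi\rangle_\omega=u+d^c\varphi(K),
 \qquad K=J\nabla u .
\]
The flow of $K$ lies in $G$, so it preserves $\varphi$, and Cartan's formula
gives $\iota_K\omega_\varphi=-du_\varphi$. Thus $u_\varphi$ is a Killing
potential of $\omega_\varphi$, with the same Hamiltonian field $K$.

\begin{prop}\label{prop:perturb}
There is $\delta_0>0$ such that, whenever $|\eps|,|\delta|\leq\delta_0$, one can
find a smooth $G$-invariant $\varphi$ and a $G$-invariant $u\in\cP$ with
$\omega_\varphi>0$, $1-\eps u>0$, $1-\eps u_\varphi>0$ and
\begin{equation}\label{eq:main}
 (1-\eps u_\varphi)\Scal(\omega_\varphi)-u_\varphi
 +2\delta\,\Delta_{\omega_\varphi}u_\varphi
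 -\delta(\delta+\eps)\frac{|du_\varphi|^2_{\omega_\varphi}}{1-\eps u_\varphi}=0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)$, and let $\cC^{4,\alpha}_\perp$ be the space of
$\cC^{4,\alpha}$ functions on $X$ that are $L^2$-orthogonal to $\cP$. Since
$\omega$ is extremal, $u_0=\Scal(\omega)$ belongs to $\cP^G$. The left side of
\eqref{eq:main} defines a smooth map $\Phi(\eps,\delta;\varphi,u)$ from a
neighbourhood of $(0,0;0,u_0)$ in $\R^2\times(\cC^{4,\alpha}_\perp)^G\times\cP^G$
to $(\cC^{0,\alpha})^G$, and
\[
 \Phi(0,0;\varphi,u)=\Scal(\omega_\varphi)-u-\langle du,d\varphi\rangle_\omega .
\]
This vanishes at $(0,u_0)$. By \eqref{eq:var}, its derivative there is
\[
 (\dot\varphi,\dot u)\longmapsto-2\LL\dot\varphi-\dot u .
\]
By the Fredholm alternative, this formula defines an isomorphism
$\cC^{4,\alpha}_\perp\times\cP\to\cC^{0,\alpha}$. It commutes with $G$, so it
restricts to an isomorphism between the $G$-invariant subspaces. The implicit
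function theorem now gives a solution $(\varphi,u)$ near $(0,u_0)$ for all small
$(\eps,\delta)$. The three inequalities hold by continuity.

It remains to see that $\varphi$ is smooth. Suppose
$\varphi\in\cC^{m,\alpha}$ with $m\geq4$. Equation \eqref{eq:main} expresses
$\Scal(\omega_\varphi)$ through at most three derivatives of $\varphi$, so
$\Scal(\omega_\varphi)\in\cC^{m-3,\alpha}$. Locally
$\Scal(\omega_\varphi)=\Delta_{\omega_\varphi}F$ with
$F=\log\det(\omega_\varphi)_{i\bar\jmath}$, so $F\in\cC^{m-1,\alpha}$ by Schauder
regularity. Differentiating the definition of $F$ once gives linear elliptic
equations for the first derivatives of $\varphi$, with coefficients and right
sides in $\cC^{m-2,\alpha}$. Hence $\varphi\in\cC^{m+1,\alpha}$, and we conclude
by induction.
\end{proof}

\section{Construction of scalar-flat cones}

Let $(X,L)$ be as in the introduction, and let $\omega\in2\pi c_1(L)$ be
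extremal. Put $C=1/\delta_0$, with $\delta_0$ from
Proposition~\ref{prop:perturb}. This constant depends only on $(X,\omega)$. For
a polarized manifold $(Z,L_Z)$, the cone over $(X\times Z,L\boxtimes L_Z)$ is
smooth, since the isotropy groups of $X$ act faithfully on the fibres of $L$. Its
link for a product metric is the $(1,1)$-join of the links of the two factors
\cite{BGO}.

\begin{thm}\label{thm:general}
Let $(Z,L_Z)$ be a compact polarized manifold, and let
$\omega_Z\in2\pi c_1(L_Z)$ have constant scalar curvature $s$. Put
$N=n+\dim_\C Z$ and assume that
\[
 |s|\geq C(N+1).
\]
Then the join over $(X\times Z,\omega\oplus\omega_Z)$ has a Sasaki--Reeb field
and a compatible Sasaki structure of constant transversal scalar curvature $s$.
If $s>0$, the cone $((L\boxtimes L_Z)^{-1})^\times$ has a scalar-flat K\"ahler
cone metric.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:perturb} with $\eps=1/s$ and $\delta=(N+1)/s$, and
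set
\[
 \Omega=\omega_\varphi\oplus\omega_Z,\qquad f=1-\eps u_\varphi .
\]
Then $f$ is a positive Killing potential of $\Omega$. We have
$\Scal(\Omega)=\Scal(\omega_\varphi)+s$, $sf=s-u_\varphi$ and
$(N+1)(N+2)\eps^2=\delta(\delta+\eps)$. Substituting in \eqref{eq:tau} and using
\eqref{eq:main}, we find
\begin{equation}\label{eq:key}
 \tau(\Omega,f)=s+f\Scal(\omega_\varphi)-u_\varphi
 +2\delta\,\Delta_{\omega_\varphi}u_\varphi
 -\delta(\delta+\eps)\frac{|du_\varphi|^2_{\omega_\varphi}}{f}=s .
\end{equation}
Lemma~\ref{lem:cone} gives the Sasaki structure and, if $s>0$, the scalar-flat
cone metric.

For compatibility, let $r_0$ be the norm for $\omega\oplus\omega_Z$, so that
$e^\varphi r_0$ is the norm for $\Omega$. The field
$\xi=\xi(\omega\oplus\omega_Z,1-\eps u)$ is a Sasaki--Reeb field of the given
join, by Lemma~\ref{lem:cone}. It covers $-\eps K$, where $K=J\nabla u$, it
preserves $e^\varphi r_0$, and
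\[
 d^c\log(e^\varphi r_0)(\xi)=1-\eps u-\eps\,d^c\varphi(K)=f .
\]
These properties characterize $\xi(\Omega,f)$. So the two pairs give the same
Reeb field, and their Sasaki structures are compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Fubini--Study metric $\omega_{\rm FS}\in2\pi c_1(\cO_{\PP^k}(1))$ has scalar
curvature $s=2k(k+1)$, while $N+1=n+k+1\leq(n+1)(k+1)$. So
Theorem~\ref{thm:general} applies as soon as $2k\geq C(n+1)$.

We turn to the symmetries. By Calabi's theorem \cite{Cal}, an extremal metric is
invariant under a maximal compact torus of the reduced automorphism group, and
all such tori are conjugate. After pulling $\omega$ back by an automorphism,
which does not affect $C$, we may assume that $\hat\T$ preserves $\omega$. Being
compact, it also preserves the corresponding norm on $L^{-1}$. Then
$\hat\T\times\mathrm U(k+1)$ preserves $r_0$, $\varphi$ and $u$, hence the cone
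metric. The field $\xi$ is induced by the field $\xi(\omega,1-\eps u)$ on $Y$,
which preserves the norm and commutes with $\hat\T$. Together with $\hat\T$ it
generates a subgroup of $\Aut(X,L)$ whose closure is a compact torus. By
maximality, it lies in the Lie algebra of $\hat\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The manifold $S$ is the unit circle bundle of $L^{-1}$ over its quotient orbifold
$(X,L)$, and the transversal metric is an extremal metric in $2\pi c_1(L)$. The
sphere is the unit circle bundle over $(\PP^k,\omega_{\rm FS})$. For
$2k\geq C(n+1)$, Theorem~\ref{thm:general} gives the required structure, with
transversal scalar curvature $2k(k+1)$.
\end{proof}

We close with two applications in which the second factor may be a curve. The
second one sharpens \cite[Corollary~4.4]{ALP}.

\begin{cor}
With $(X,L,\omega)$ as above, the following hold.
\begin{enumerate}
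\item[(i)] If $X$ is smooth, then for all but finitely many pairs $(m,k)$ of
positive integers, the cone over $(X\times\PP^k,L^m\boxtimes\cO_{\PP^k}(1))$ has
a scalar-flat K\"ahler cone metric.
\item[(ii)] Let $B$ be a compact Riemann surface of genus $g$, polarized by a
line bundle of degree one. If $4(g-1)\geq C(n+2)$, then for every $j\geq1$ the
join over $X\times B^j$ has a Sasaki structure of constant negative transversal
scalar curvature.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The identity \eqref{eq:key} does not require $[\omega_Z]$ to be integral.
Take $\omega_Z=\omega_{\rm FS}/m$, so that $s=2mk(k+1)$. Then $s\geq C(N+1)$
whenever $2mk\geq C(n+1)$. The metric $m\Omega$ represents
$2\pi c_1(L^m\boxtimes\cO_{\PP^k}(1))$ and satisfies $\tau(m\Omega,f)=s/m>0$, so
Lemma~\ref{lem:cone} applies.

(ii) The constant curvature metric of area $2\pi$ on $B$ has scalar curvature
$4(1-g)$. For $Z=B^j$ we get $s=4j(1-g)$ and $N+1\leq j(n+2)$, so
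Theorem~\ref{thm:general} applies.
\end{proof}

\begin{thebibliography}{BHLT23}

\bibitem[AC21]{AC}
V.~Apostolov and D.~M.~J. Calderbank,
\emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics},
Math. Ann. \textbf{379} (2021); arXiv:1810.10618.

\bibitem[ACL21]{ACL}
V.~Apostolov, D.~M.~J. Calderbank and E.~Legendre,
\emph{Weighted K-stability of polarized varieties and extremality of Sasaki
manifolds}, Adv. Math. \textbf{391} (2021).

\bibitem[ALL24]{ALL}
V.~Apostolov, A.~Lahdili and E.~Legendre,
\emph{From K\"ahler Ricci solitons to Calabi--Yau K\"ahler cones},
arXiv:2412.02564.

\bibitem[ALP26]{ALP}
V.~Apostolov, A.~Lahdili and C.-M. Pan,
\emph{From Calabi's extremal metrics to scalar-flat K\"ahler cones},
arXiv:2603.29911.

\bibitem[BG08]{BG}
C.~P. Boyer and K.~Galicki,
\emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BGO07]{BGO}
C.~P. Boyer, K.~Galicki and L.~Ornea,
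\emph{Constructions in Sasakian geometry}, Math. Z. \textbf{257} (2007).

\bibitem[BHLT21]{BHLT0}
C.~P. Boyer, H.~Huang, E.~Legendre and C.~W. T{\o}nnesen-Friedman,
\emph{Some open problems in Sasaki geometry}, in: Differential geometry in the
large, Cambridge University Press, 2021.

\bibitem[BHLT23]{BHLT1}
C.~P. Boyer, H.~Huang, E.~Legendre and C.~W. T{\o}nnesen-Friedman,
\emph{Existence and non-existence of constant scalar curvature and extremal
Sasaki metrics}, Math. Z. \textbf{304} (2023); arXiv:2210.12203.

\bibitem[BT26]{BT}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman,
\emph{Robustness of CSC Sasaki existence under the join operation},
arXiv:2604.09893.

\bibitem[Cal85]{Cal}
E.~Calabi, \emph{Extremal K\"ahler metrics II}, in: Differential geometry and
complex analysis, Springer, 1985.

\bibitem[Gau]{Gau}
P.~Gauduchon, \emph{Calabi's extremal K\"ahler metrics: an elementary
introduction}, lecture notes.

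\bibitem[HS16]{HS}
W.~He and S.~Sun, \emph{Frankel conjecture and Sasaki geometry},
Adv. Math. \textbf{291} (2016).

\bibitem[Ino22]{Inoue}
E.~Inoue, \emph{Constant $\mu$-scalar curvature K\"ahler metric -- formulation
and foundational results}, J. Geom. Anal. \textbf{32} (2022); arXiv:1902.00664.

\bibitem[JL87]{JL}
D.~Jerison and J.~M. Lee, \emph{The Yamabe problem on CR manifolds},
J. Differential Geom. \textbf{25} (1987).

\bibitem[LS94]{LS}
C.~LeBrun and S.~R. Simanca,
\emph{Extremal K\"ahler metrics and complex deformation theory},
Geom. Funct. Anal. \textbf{4} (1994).

\bibitem[Li21]{Li}
C.~Li, \emph{Notes on weighted K\"ahler--Ricci solitons and application to
Ricci-flat K\"ahler cone metrics}, arXiv:2107.02088.

\end{thebibliography}
\end{document}
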